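# Hidden Symmetries of the First Integrals of Equations of Maximal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which symmetries are gained when $y^{(n)}=0$ is reduced by its first integrals. For $n\ge5$ and an arbitrary analytic first integral $F$, every contact symmetry of the equation $F=k$ is a point symmetry of $y^{(n)}=0$, unless $F=k$ prescribes the value of the solution at one point, finite or infinite. The result extends to finite equivalences and to reduction by any number of integrals less than $(n-1)/2$. This bound is sharp. For $n=4$ there is exactly one further exception, a generalised Kummer–Schwarz equation. As an application we obtain, for every order $n\geq4$, the algebras of the integrals belonging to the autonomous integrating factors $y^{(j)}$.

*2020 Mathematics Subject Classification:* 34A05; 34A26; 34C14; 34C20

## 1 Introduction

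A vector field which leaves a first integral $F$ invariant is a symmetry of every equation $F=k$. A single equation $F=k$ may have further symmetries, and these need not be symmetries of the equation from which $F$ came. Symmetries gained in a reduction of order are called hidden [3, 4].

In 1997 Flessas, Govinder and Leach [2] established patterns for the symmetries of first integrals of linear equations of maximal symmetry. In 2005 Moyo and Leach [1] integrated $y^{(n)}=0$ with the autonomous integrating factors $y^{(j)}$, $n-j$ odd. For $n\le8$ they computed the point symmetries of each integral as a function, as an equation with $k\ne0$ and as an equation with $k=0$. They found $sl(2,\mathbb R)$ for the factor $y$ and noticed that the scaling symmetry splits in two at $k=0$. In 2012 and 2013 Mahomed and Momoniat [5, 6] classified point symmetries of first integrals, regarded as functions, for the second and third orders. More recently Shah, Mahomed and Azad [7] and Kruglikov and Schneider [8] described the equations which admit prescribed algebras, up to a change of variables. These works do not determine the symmetries of the equation $F=k$ for an arbitrary integral $F$.

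We solve this problem for all $n\ge4$. The main result, Proposition 1, covers several integrals at once, contact transformations and equivalences between different reduced equations. It resembles the Cartan–Fubini extension theorems [12], but concerns local families of curves. The proof borrows two known ideas. One is to view the linearised equation along a solution as a projective curve, after Wilczynski and Doubrov [10]. The other is to compare the degree of a determinant with its order of vanishing, as in the determinant method [11].

An example shows what has to be excluded. The integral $yy''-\frac12y'^2=k$ of $y'''=0$ is a form of the Ermakov–Pinney equation. For $k=0$ it becomes $(\sqrt y)''=0$ and acquires the symmetry $\sqrt y\,\partial_y$. We shall see that this example lies exactly on the boundary of our result.

## 2 Reductions of equations of maximal symmetry

All functions and transformations are local and real analytic. We put $d=n-1$ and $y_i=y^{(i)}$, and write $D$ for the total derivative. The solutions of $y^{(n)}=0$ form the space $V_d$ of polynomials of degree at most $d$. First integrals are functions on $V_d$. For a function $f(x,y,y_1)$ we write $f[p]=f(x,p(x),p'(x))$.

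The group $\mathcal G_d$ of transformations
$$\tilde x=\frac{a_1x+a_2}{a_3x+a_4},\qquad \tilde y=\frac{cy+\sigma(x)}{(a_3x+a_4)^d},\qquad c(a_1a_4-a_2a_3)\ne0,\quad\sigma\in V_d,$$
acts on $V_d$ by affine maps. Its algebra $\mathfrak g_d=gl(2,\mathbb R)\oplus_sV_d$ is spanned by
$$x^i\partial_y\ \ (0\le i\le d),\qquad y\partial_y,\qquad \partial_x,\qquad x\partial_x+\tfrac d2y\partial_y,\qquad x^2\partial_x+dxy\partial_y .$$
The last three fields span $sl(2,\mathbb R)$. For $n\ge4$, $\mathfrak g_d$ is the full contact symmetry algebra of $y^{(n)}=0$ [9, Chapter 6].

**Definition 1.** Let $M\subset V_d$ be a connected submanifold of dimension $m$. We work near a pair $(x_0,p_0)$ such that a basis of $T_{p_0}M$ has nonzero Wronskian at $x_0$. The map $(x,p)\mapsto(x,p(x),\dots,p^{(m-1)}(x))$ is then invertible, so $M$ is the general solution of an equation $E_M$ of order $m$. We call $E_M$ a *reduced equation*. A symmetry of $E_M$ is *hidden* if it is not in $\mathfrak g_d$.

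Locally, reduced equations are exactly those obtained by fixing the values of $n-m$ independent first integrals. An equation $F=k$ is always considered where $\partial F/\partial y_d\ne0$.

A contact vector field with characteristic $Q(x,y,y_1)$ has $\partial_x$-component $-Q_{y_1}$. It is a point field when $Q_{y_1y_1}=0$. It is a symmetry of $E_M$ when $Q[p]\in T_pM$ for all $p\in M$.

**Definition 2.** Let $U$ be the span of the differences $p-p_0$, $p\in M$. We call $M$ *primitive in $V_d$* if the elements of $U$ have no common complex zero and one of them has degree $d$.

Equivalently, as binary forms of degree $d$ the elements of $U$ have no common zero on the projective line. Hence $\mathcal G_d$ preserves primitivity. By analyticity $U$ does not change when $M$ is shrunk.

Every family can be made primitive. If $g$ is the greatest common divisor of $U$, the substitution
$$y=p_0(x)+g(x)u \tag{1}$$
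turns $M$ into a primitive family in some $V_e$ with $e+\deg g\le d$. It is regular because $g(x_0)\neq0$.

There are three basic examples of hidden symmetry.

**Example 1.** The value of the solution at $a$ and its leading coefficient give the integrals
$$I_a=\sum_{i=0}^d\frac{(a-x)^i}{i!}\,y_i,\qquad I_\infty=y_d .$$
The group $\mathcal G_d$ takes every equation $I_a=c$ to $y_d=0$. This has the hidden symmetry $x^2\partial_x+(d-1)xy\partial_y$.

**Example 2.** The squares $q^2$, $q\in V_{m-1}$, form a primitive family in $V_{2m-2}$. Its equation is $(\sqrt y)^{(m)}=0$, with the hidden symmetries $x^i\sqrt y\,\partial_y$, $0\le i<m$.

**Example 3.** The factor $y'$ of $y^{(4)}=0$ leads to the generalised Kummer–Schwarz equation
$$y'y'''-\tfrac12y''^2=0. \tag{2}$$
Its solutions $A(x-a)^3+C$ form a primitive family with tangent spaces $\langle1,(x-a)^2,(x-a)^3\rangle$. On each solution $|y_1|^{3/2}$ is a multiple of $(x-a)^3$. It is therefore the characteristic of a hidden contact symmetry.

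## 3 Relationship between symmetries of the reduced equation and of the original equation

**Proposition 1.** *Let $M$ and $\tilde M$ be families of dimension $m$, primitive in $V_d$ and $V_{\tilde d}$ respectively, with*
$$2m>\max(d,\tilde d)+2. \tag{3}$$
*Let $\Phi$ be a contact transformation taking $E_M$ to $E_{\tilde M}$. Suppose that $m\ge4$, or that $m=3$ and $\Phi$ is a point transformation. Then $d=\tilde d$ and $\Phi\in\mathcal G_d$.*

*In particular, the contact symmetries of $E_M$ (point symmetries if $m=3$) are exactly the elements of $\mathfrak g_d$ which are tangent to $M$.*

Example 2 shows that (3) cannot be weakened to allow equality. Example 3 shows that the restriction at $m=3$ is necessary.

We prove three lemmas, in which $d$ stands for $\max(d,\tilde d)$. Write $\Phi$ as $\tilde x=\chi$, $\tilde y=\psi$, $\tilde y_1=\pi$, where
$$\mathrm d\psi-\pi\,\mathrm d\chi=\lambda(\mathrm dy-y_1\mathrm dx),\qquad\lambda\neq0. \tag{4}$$
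It induces a local diffeomorphism $p\mapsto\tilde p$ with $\tilde p\circ\chi[p]=\psi[p]$ and $\tilde p'\circ\chi[p]=\pi[p]$. Moreover $D\chi\ne0$ along solutions. Differentiate the first identity in the direction $q\in T_pM$ and use (4). The image $\tilde q\in T_{\tilde p}\tilde M$ of $q$ satisfies
$$\tilde q\circ\chi[p]=\lambda[p]\,q. \tag{5}$$

**Lemma 1.** *For any contact equivalence, (3) implies that $\chi[p]$ is a Möbius function of $x$ for each $p\in M$.*

*Proof.* By Lüroth's theorem the quotients of elements of $T_pM$ generate a field $\mathbb R(\rho)$ with $\rho$ rational. Choose $x_1$ at which $\rho$ is finite, $\rho'\ne0$ and some $q_1\in T_pM$ is nonzero. There is a nonzero $q_2\in T_pM$ vanishing at $x_1$ to order at least $m-1$. Then $q_2/q_1=R(\rho)$, where $R$ has a zero of order at least $m-1$. Therefore
$$d\ge\deg(q_2/q_1)=\deg R\cdot\deg\rho\ge(m-1)\deg\rho .$$
By (3), $\deg\rho=1$, and the field is $\mathbb R(x)$. The same holds for $\tilde M$. By (5), composition with $\chi[p]$ maps $\mathbb R(\tilde x)$ onto $\mathbb R(x)$. Thus $\chi[p]$ generates $\mathbb R(x)$ and is a Möbius function. ∎

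**Lemma 2.** *Under the hypotheses of Proposition 1, $\chi$ is a Möbius function of $x$ alone and $\psi$ is independent of $y_1$.*

*Proof.* By Lemma 1 every solution satisfies
$$2\,D\chi\,D^3\chi=3(D^2\chi)^2. \tag{6}$$
Suppose that $\chi$ depends on $y$ or $y_1$, and let $y_l$, $l\in\{0,1\}$, be the highest variable which occurs. Our hypotheses give $m\ge l+3$. Near a generic point (6) reads
$$y_{l+3}=\kappa\,y_{l+2}^2+\cdots,\qquad\kappa=\frac{3\chi_{y_l}}{2D\chi}\ne0. \tag{7}$$
Here and below the dots denote lower powers of $y_{l+2}$, with coefficients of order at most $l+1$.

If $m>l+3$, the jets of solutions of order $l+3$ fill an open set, which contradicts (7). So $m=l+3$ and (7) is the equation $E_M$.

Now $\partial\kappa/\partial y_{l+1}=-\frac23\kappa^2$. Repeated differentiation of (7) therefore gives
$$y_{l+2+i}=c_i\kappa^iy_{l+2}^{\,i+1}+\cdots,\qquad c_1=1,\qquad c_{i+1}=\left(i+1-\tfrac23i\right)c_i .$$
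All the $c_i$ are positive. But $y_{d+1}$ vanishes on all solutions, and their jets of order $l+2$ fill an open set. This is a contradiction.

Hence $\chi=\chi(x)$, and (4) gives $\psi_{y_1}=\pi\chi_{y_1}=0$. ∎

**Lemma 3.** *If $m\geq3$, (3) holds and $\tilde x=x$, $\tilde y=\psi(x,y)$ takes $E_M$ to $E_{\tilde M}$, then $\psi_{yy}=0$.*

*Proof.* Consider the $2d+2$ functions $y^a\psi^b$ with $a\in\{0,1\}$ and $0\le b\le d$. Let $W(x,y)$ be their Wronskian with respect to $y$. We first show that $W=0$.

Given a point $(x_1,\eta)$, choose $p\in M$ with $p(x_1)=\eta$. Choose a nonzero $q\in T_pM$ vanishing at $x_1$ to order at least $m-1$. Let $p_t$ be a curve in $M$ passing through $p$ at $t=0$ with tangent $q$. By the chain rule, the Wronskian of the functions $p_t^a\tilde p_t^{\,b}$ with respect to $t$, at $t=0$, is
$$q(x)^{(d+1)(2d+1)}\,W(x,p(x)). \tag{8}$$
The entries of the column $(a,b)$ are polynomials in $x$ of degree at most $(a+b)d$. So (8) is a polynomial of degree at most $d(d+1)^2$. Since $2(m-1)\ge d+1$, its order of vanishing at $x_1$ is at least
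$$(m-1)(d+1)(2d+1)\ge\left(d+\tfrac12\right)(d+1)^2 .$$
Hence (8) vanishes identically and $W(x_1,\eta)=0$.

For each fixed $x$ the analytic functions $y^a\psi^b$ of $y$ are therefore linearly dependent. As $\psi_y\neq0$, this says that $y$ is a rational function of $\psi$. The same argument for the inverse transformation shows that $\psi$ is a rational function of $y$. Thus $\psi$ is a Möbius function of $y$ for each $x$.

Suppose that $\psi_{yy}\not\equiv0$. Near a generic point there are then functions $\alpha\ne0$, $\beta$, $\gamma$ of $x$ such that
$$(p-\gamma)(\tilde p-\beta)=\alpha\qquad\text{for all }p. \tag{9}$$
This equation is linear in $\beta$, $\gamma$ and $\beta\gamma-\alpha$. Write it for three solutions with distinct values at the chosen point. The resulting system is nonsingular, because three points of a hyperbola are never collinear. Its coefficients are polynomials, so $\alpha,\beta,\gamma$ are rational.

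Write $\gamma=\gamma_1/\gamma_2$ with polynomials $\gamma_1,\gamma_2$. Clearing denominators in (9) shows that $\gamma_2p-\gamma_1$ divides a fixed nonzero polynomial. That polynomial has finitely many divisors up to constant factors. So an open part of $M$ lies in finitely many lines, contrary to $m\ge3$. ∎

*Proof of Proposition 1.* By Lemma 2 we may compose $\Phi$ with an element of $\mathcal G_{\tilde d}$ to obtain $\tilde x=x$. By Lemma 3 we then have $\tilde y=\alpha(x)y+\beta(x)$. Hence $\tilde U=\alpha U$ and $\alpha$ is rational.

A complex pole of $\alpha$ would be a common zero of $U$, and a zero of $\alpha$ would be a common zero of $\tilde U$. So $\alpha$ is constant. It follows that $\tilde U=U$, $\tilde d=d$ and $\beta=\tilde p_0-\alpha p_0\in V_d$. Thus $\Phi\in\mathcal G_d$.

The statement on symmetries follows by applying this to their local flows. ∎

**Convention.** Until the end of Section 4, $n\ge4$. "Symmetry" means contact symmetry if $n\ge5$ and point symmetry if $n=4$.

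**Proposition 2.**

(a) *Let $F$ be any first integral of $y^{(n)}=0$. The equation $F=k$ has a hidden symmetry if and only if it coincides with $I_a=c$ for some $a\in\mathbb R\cup\{\infty\}$ and some $c$. In that case its algebra has dimension $n+3$, and the elements of $\mathfrak g_d$ in it form a subalgebra of codimension one.*

(b) *Reduce $y^{(n)}=0$ by $r<(n-1)/2$ independent integrals. If the family is primitive, there are no hidden symmetries. In all cases every symmetry has the form $\xi(x)\partial_x+(\alpha(x)y+\beta(x))\partial_y$, and the elements of $\mathfrak g_d$ have codimension at most three in the algebra.*

(c) *For every $r$ with $(n-1)/2\le r\le n-2$, some reduction by $r$ integrals has symmetries which are not of this form.*

*Proof.* With $m=n-r$, the inequality $r<(n-1)/2$ is $2m>d+2$. It gives $m\ge4$ if $n\ge5$, and $m=3$ if $n=4$.

For (b), apply Proposition 1 after the substitution (1). The algebra lies in $\mathfrak g_e$ in the variables $(x,u)$, so its fields have the stated form. Those with $\xi=0$ form a subspace of codimension at most three. They are
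$$(cu+\sigma)\partial_u=\big(c(y-p_0)+g\sigma\big)\partial_y,\qquad \sigma\in V_e,$$
and belong to $\mathfrak g_d$.

For (a), we have $\dim U\ge m=d$. If $M$ is not primitive, then $U$ is the hyperplane of forms vanishing at one real point of the projective line. So the equation is $I_a=c$, and we may take it to be $y_d=0$. Its algebra is $\mathfrak g_{d-1}$, of dimension $n+3$. The elements of $\mathfrak g_d$ tangent to $V_{d-1}$ are spanned by $\partial_x$, $x\partial_x$, $y\partial_y$ and $x^i\partial_y$ with $i<d$, which are $n+2$ fields.

Part (c) is Example 2, since $2m-2\le d$. ∎

## 4 Integrals obtained from autonomous integrating factors

Let $\mathfrak h_F$ be the algebra of symmetries of $F$ treated as a function. Two features of the tables in [1] hold for all irreducible homogeneous integrals of degree at least two.

**Proposition 3.** *Let $F$ be a homogeneous polynomial on $V_d$ of degree $\delta\ge2$, irreducible over $\mathbb R$. The algebra of $F=k$ is $\mathfrak h_F$ for $k\ne0$, and is $\mathfrak h_F\oplus\langle y\partial_y\rangle$ as a vector space for $k=0$.*

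*Proof.* The polynomial $F-k$ is irreducible. For $k\neq0$ this follows from Eisenstein's criterion applied to $F-kt^\delta$ at the prime $F$. A neighbourhood of a regular point of $F=k$ is therefore Zariski dense in this hypersurface, and is not part of a hyperplane.

By Proposition 2, any symmetry $X$ is an affine vector field on $V_d$, and $F-k$ divides $XF$. Comparison of degrees gives $XF=c(F-k)$ with $c$ constant. Since $\delta\ge2$, evaluation at $0\in V_d$ gives $ck=0$.

If $k\ne0$, then $X\in\mathfrak h_F$. If $k=0$, then $X-(c/\delta)y\partial_y\in\mathfrak h_F$. The reverse inclusions are immediate. ∎

Let $n=j+2s+1$. The integrating factor $y_j$ gives
$$J=\frac12\sum_{i=0}^{2s}(-1)^iy_{j+i}\,y_{j+2s-i},\qquad DJ=y_jy_n .$$
For $s=0$ this leads to $y_d=c$, which is covered by Proposition 2(a).

**Proposition 4.** *For $s\ge1$ the full symmetry algebras of $J$ are spanned by the following fields.*

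| | $J=0$ | $J=k\ne0$, and $J$ as a function |
|---|---|---|
| $j=0$ | $\partial_x,\ \ x\partial_x,\ \ y\partial_y,\ \ x^2\partial_x+2sxy\partial_y$ | $\partial_x,\ \ x\partial_x+sy\partial_y,\ \ x^2\partial_x+2sxy\partial_y$ |
| $j\ge1$ | $\partial_x,\ \ x\partial_x,\ \ y\partial_y,\ \ x^i\partial_y\ (0\le i<j)$ | $\partial_x,\ \ x\partial_x+(j+s)y\partial_y,\ \ x^i\partial_y\ (0\le i<j)$ |

*Proof.* On $V_d$, $J$ is a quadratic form of rank $2s+1\ge3$ with radical $V_{j-1}$, where $V_{-1}=0$. It is irreducible, so by Proposition 3 we need only find $\mathfrak h_J\subset\mathfrak g_d$.

By homogeneity, the linear part and the translation part of an element of $\mathfrak h_J$ annihilate $J$ separately. The translations which do so are those in the radical. The fields $\partial_x$, $x\partial_x$ and $y\partial_y$ multiply $J$ by $0$, $-2(j+s)$ and $2$ respectively.

A linear symmetry of $J$ preserves the radical. For $j\ge1$ this excludes any component along $x^2\partial_x+dxy\partial_y$, which sends $x^{j-1}$ to $(d-j+1)x^j$.

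For $j=0$ the prolongation of this field sends $y_i$ to $(2s-2i)xy_i+i(2s+1-i)y_{i-1}$. In its action on $J$, the terms containing $x$ cancel in pairs $(i,2s-i)$ and the others cancel in pairs $(i,2s+1-i)$. So it annihilates $J$. ∎

**Remark.** Thus the $sl(2,\mathbb R)$ found in [1] for the factor $y$ is the whole algebra when $k\ne0$, in every odd order $n\geq5$. The table in [1] for $n=8$ and the factor $y'''$ omits the symmetry $x\partial_x+5y\partial_y$. The case $s=1$, $k=0$ also occurs in the lists of highly symmetric equations [7].

We now allow any autonomous integral.

**Proposition 5.** *Let $F=k$ be an autonomous reduced equation other than $y_d=c$. After rescaling $y$ and adding a polynomial to it, its algebra $\mathfrak h$ is $sl(2,\mathbb R)$, $gl(2,\mathbb R)$ or*
$$\langle\partial_x\rangle+\langle x^i\partial_y:0\le i<j\rangle+\mathfrak a,\qquad0\le j\le n-3,$$
*where $\mathfrak a$ is one of*
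$$0,\qquad\langle ax\partial_x+by\partial_y\rangle,\qquad\langle x\partial_x+(jy+x^j)\partial_y\rangle,\qquad\langle x\partial_x,\,y\partial_y\rangle .$$
*In particular $\dim\mathfrak h\le n$. For $n\ge5$ equality holds exactly when the normalised equation is $y_{d-2}y_d=\frac12y_{d-1}^2$.*

*Proof.* The equations $I_a=c$ with $a$ finite are not autonomous, so $\mathfrak h\subset\mathfrak g_d$. The space $\mathfrak h\cap V_d$ is closed under differentiation and hence equals some $V_{j-1}$. If $j\ge d-1$, the equation is $y_d=f(y_{d-1})$. Then $y_{d+1}=0$ gives $ff'=0$, so $f$ is constant, which is excluded. Thus $j\le d-2$.

Suppose that some element of $\mathfrak h$ involves $x^2\partial_x$. As $\partial_x\in\mathfrak h$, the image of $\mathfrak h$ in $gl(2,\mathbb R)$ contains $sl(2,\mathbb R)$. The module $V_d$ is irreducible, so $j=0$. By Whitehead's lemma the copy of $sl(2,\mathbb R)$ in $\mathfrak h$ fixes a point of $V_d$. This point is a constant, because it is fixed by $\partial_x$, and we subtract it from $y$. A central element $(y+\beta)\partial_y$, if present, commutes with $sl(2,\mathbb R)$, so $\beta=0$. This gives the first two algebras.

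Otherwise the remaining generators have the form $ax\partial_x+(by+\beta)\partial_y$. Commutation with $\partial_x$ gives $\beta'\in V_{j-1}$, so we may take $\beta=cx^j$. The substitution $y\mapsto y+tx^j$ changes $c$ by $t(aj-b)$. With one such generator we can therefore remove $c$ unless $b=aj$, and in that case a nonzero $c$ can be scaled to give the third possibility. With two generators we first arrange that $y\partial_y\in\mathfrak h$. Its commutator with $x\partial_x+cx^j\partial_y$ then forces $c=0$.

For $n\ge5$, dimension $n$ requires $j=d-2$ and $\dim\mathfrak a=2$. The equation then involves only $y_{d-2},y_{d-1},y_d$. On these variables, at $x=0$, the determinant of $\partial_x$, $x\partial_x$, $y\partial_y$ is $\pm y_d(y_{d-1}^2-2y_{d-2}y_d)$. It must vanish on the equation, which gives the stated form. The converse is Proposition 4. ∎

## 5 The fourth-order equation

It remains to find the contact symmetries for $n=4$. The equations $I_a=c$ are equivalent to $y'''=0$, which has ten [9].

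**Proposition 6.** *Let $F$ be a first integral of $y^{(4)}=0$. Suppose that $F=k$ is not of the form $I_a=c$ and has a contact symmetry which is not a point symmetry. Then it is equivalent under $\mathcal G_3$ to (2). The contact algebra of (2) is spanned by its four point symmetries and the field with characteristic $|y_1|^{3/2}$.*

*Proof.* Subscripts $0$ and $1$ on $Q$ and $w$ denote derivatives with respect to $y$ and $y_1$. Let $Q$ be the characteristic, with $Q_{11}\not\equiv0$, and put $w=Q_1$. We have $Q[p]\in T_pM\subset V_3$. Lemma 1, applied to the flow, gives $w[p]\in V_2$. We work near a generic $p$.

*Case 1: the forms in $T_pM$ have no common zero on the projective line.*

Write $\partial=\mathrm d/\mathrm dx$ and $\Omega_p=w[p]\partial+Q_0[p]$. Differentiation of $Q[p]\in V_3$ gives $\Omega_p(T_pM)\subset V_3$. The operator $w[p]\partial-\frac32w[p]'$ preserves $V_3$. Hence multiplication by $Q_0[p]+\frac32w[p]'$ maps $T_pM$ into $V_3$, and this function is constant. Therefore
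$$\Omega_p\in\langle\partial,\ x\partial,\ x^2\partial-3x,\ 1\rangle\cong gl(2,\mathbb R).$$
The derivative of $\Omega_p$ in the direction $q\in T_pM$ is
$$\omega(q)=(Q_{11}q'+Q_{01}q)\partial+Q_{01}q'+Q_{00}q. \tag{10}$$
It is not identically zero, and $\omega(q)v=\omega(v)q$ for $q,v\in T_pM$.

Let $T_pM=\ker\nu$. The binary cubic $t\mapsto\nu((x-t)^3)$ is not a cube, so it has a simple real root. Moving this root to infinity and translating $x$, we obtain $T_pM=\langle1,x^2,v\rangle$ with $v=x^3+\epsilon x$.

Every operator in our $gl(2,\mathbb R)$ sends $1$ into $V_1$. By symmetry, $\omega(1)x^2$ and $\omega(1)v$ lie in $V_1$. If $\omega(1)=\alpha\partial+\beta x\partial+\gamma(x^2\partial-3x)+\delta$, this gives
$$2\beta+\delta=\gamma=3\alpha-2\epsilon\gamma=3\beta+\delta=0 .$$
So $\omega(1)=0$. Consequently $\omega(x^2)$ and $\omega(v)$ annihilate $1$ and have the forms $(\alpha_2+\beta_2x)\partial$ and $(\alpha_3+\beta_3x)\partial$. The remaining symmetry condition is
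$$(\alpha_2+\beta_2x)(3x^2+\epsilon)=2x(\alpha_3+\beta_3x).$$
Since $\omega\neq0$, it forces $\epsilon=0$ and $\omega(q)=\sigma x^{-1}q'\partial$ with $\sigma\ne0$.

Return to the original coordinate and let $b=b(p)$ be the simple root. We claim that $b$ is constant. We may suppose it finite. We have shown that $(\mathrm d\Omega)(x-b)^3=0$ on $M$, and exterior differentiation gives
$$\big((\mathrm d\Omega)(x-b)^2\big)\wedge\mathrm db=0 .$$
In the normalised coordinate $(x-b)^2$ becomes a polynomial of degree one, on which $\partial$ and $x\partial$ take independent values. The $V_3$-valued form $(\mathrm d\Omega)(x-b)^2$ therefore has rank two, so $\mathrm db=0$.

Use $\mathcal G_3$ to put $b=\infty$. Then, with $a$ and $\sigma$ depending on $p$,
$$T_pM=\langle1,(x-a)^2,(x-a)^3\rangle,\qquad\omega(q)=\frac{\sigma q'}{x-a}\,\partial. \tag{11}$$
Comparison with (10) gives $Q_{01}=0$ and $Q_{11}[p]=\sigma/(x-a)$. Thus $w=w(x,y_1)$, and the differences $w[p]-w[p_0]$ fill a neighbourhood of zero in $V_1$.

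Solve $z=w(x,y_1)-w[p_0](x)$ for $y_1=Y(x,z)$. The restriction of $Y$ to every line near $z=0$ is a polynomial of degree at most two. So all third derivatives of $Y$ vanish, and
$$Y=cz^2+\ell(x)z+h(x),\qquad\ell\in V_1,\quad h\in V_2 .$$

If $c=0$, then $M$ is an open part of an affine hyperplane with a fixed tangent space $T$. Since $Q[p]\in T$ for all $p$, the second derivative $\omega(q)q$ lies in $T$. For $q=(x-a)^2$ it equals $4\sigma(x-a)$, which contradicts (11).

So $c\ne0$. After a cubic is subtracted from $y$, each $p'$ is $c$ times the square of a linear function. This is equation (2).

For (2) itself, (11) shows that $|y_1|^{1/2}Q_{11}$ is constant along each solution. A first integral of a third-order equation which depends only on $x,y,y_1$ is constant. Hence $Q$ differs from a multiple of $|y_1|^{3/2}$ by the characteristic of a point symmetry.

*Case 2: the forms in $T_pM$ have a common zero $a(p)$.*

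If $a$ is constant, the equation is $I_a=c$. Otherwise we may assume that $a$ is finite and $\mathrm da\ne0$. Then $\mathrm d(p(a))=p'(a)\,\mathrm da$, so $p(a)=f(a)$ and $p'(a)=f'(a)$ for some function $f$. Put $h=a-x$ and $R=f(a)-y-hy_1$. The equation has the parametric form
$$y_2=\frac{6R}{h^2}-\frac{2R_a}{h},\qquad y_3=\frac{6R_a}{h^2}-\frac{12R}{h^3}.$$
For $x$ in the domain of $f$ and $y\ne f(x)$, these functions of $a$ have poles of orders two and three at $a=x$. The members of each list
$$(1,\ y_2,\ y_3,\ y_2^2,\ y_2y_3,\ y_2^3),\qquad(1,\ y_2,\ y_3,\ y_2^2,\ y_2y_3,\ y_3^2)$$
then have distinct pole orders and are linearly independent. Their Wronskians in $a$ are polynomials in $y,y_1,1/h$ with coefficients analytic in $a$. So both lists are independent for generic $(x,y,y_1)$, also near our base point.

With $y_4=0$, the condition $D^3w=0$ is a linear relation among the first list, and the terms containing $y_3$ are $(3Dw_1+w_0)y_3$. Hence
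$$w_{11}=0,\qquad 3w_{x1}+3y_1w_{01}+w_0=0 .$$
Differentiating the second equation with respect to $y_1$ gives $w_{01}=0$. Thus $Q=\frac12\alpha(x)y_1^2+\beta(x,y)y_1+\gamma(x,y)$.

With $y_4=y_5=0$, the condition $D^4Q=0$ is now a linear relation among the second list. The coefficient of $y_3^2$ is $3\alpha$. So $\alpha=0$, contrary to $Q_{11}\not\equiv0$. ∎

## 6 Conclusion

For $n\ge4$, the symmetries of any equation $F=k$ are the elements of $\mathfrak g_{n-1}$ tangent to its family of solutions, with two exceptions. These are the equations $I_a=c$ and, for contact symmetries at $n=4$, the equations equivalent under $\mathcal G_3$ to (2). The patterns seen in [1] up to order eight follow for all orders, and the $sl(2,\mathbb R)$ belonging to the factor $y$ is the complete algebra for $k\ne0$.

Once the substitution (1) is made, the same rigidity holds for fewer than $(n-1)/2$ integrals. The perfect squares show that it can fail from that number on. We have not classified the hidden symmetries in that range, which includes the second-order reductions of $y'''=0$.
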